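# A monotonicity formula for quasiminimizers and the finite-energy Liouville theorem without doubling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Björn, Björn and Shanmugalingam proved that quasiminimizers of finite $p$-energy are constant on every metric space with a globally doubling measure supporting a global $p$-Poincaré inequality. We show that an $L^p$ Poincaré inequality on large balls about one point suffices, even with a logarithmic loss and without doubling. We find the sharp integral condition on the Poincaré constants and the sharp order of growth of the energy of nonconstant $Q$-quasiminimizers. We also transfer energy growth from $p$-harmonic functions to $Q$-quasiminimizers with the exact optimal exponent. Finally, under standard local assumptions, a cutoff form of the Poincaré inequality is necessary and sufficient for the Liouville theorem. The main tool is a monotonicity formula valid in every metric measure space.

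## 1. Introduction

### Setting

Let $1<p<\infty$ and $p'=p/(p-1)$. Let $(X,d)$ be a metric space with a complete Borel measure $\mu$ that is positive and finite on balls. The space need not be complete or locally compact. Fix $o\in X$ and write $B_r=B(o,r)$ and $B_\infty=X$. Constants $c_p,C_p>0$ depend only on $p$.

Let $\mathcal N$ be the space of functions $v:X\to\mathbb R$ that belong to the Newtonian space $N^{1,p}(B_r)$ for every $r<\infty$. Let $g_v$ be the minimal $p$-weak upper gradient of $v$; see [1, 10]. For $u\in\mathcal N$ put
$$
E_u(r)=\int_{B_r}g_u^p\,d\mu,\qquad
\mathcal C_u(r)=\{v\in\mathcal N: v=u\text{ on }X\setminus B_r\},\qquad
m_u(r)=\inf_{v\in\mathcal C_u(r)}E_v(r).
$$

A function $u\in\mathcal N$ is a *$Q$-quasiminimizer*, $Q\ge1$, if
$$
\int_{\varphi\ne0}g_u^p\,d\mu\le Q\int_{\varphi\neq0}g_{u+\varphi}^p\,d\mu
$$
for all $\varphi\in\mathcal N$ with bounded support. This includes all quasiminimizers in the sense of [5], and the two definitions agree in proper spaces. Continuous $1$-quasiminimizers are *$p$-harmonic*. Since $g_u=g_{u+\varphi}$ a.e. on $\{\varphi=0\}$, every $Q$-quasiminimizer satisfies
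$$
E_u(r)\le Q\,m_u(r).\tag{1}
$$
Our Liouville and growth theorems use only (1).

Earlier work uses one of the following two sets of assumptions.

**(Glob)** The measure $\mu$ is doubling, and there are $C,\lambda\ge1$ such that
$$
\frac1{\mu(B)}\int_B|v-v_B|\,d\mu\le Cr_B\Big(\frac1{\mu(\lambda B)}\int_{\lambda B}g^p\,d\mu\Big)^{1/p}\tag{2}
$$
for all balls $B$, all integrable $v$ on $\lambda B$, and all upper gradients $g$ of $v$. Here $r_B$ is the radius of $B$ and $v_B$ is the mean of $v$ over $B$.

**(Loc)** The space $X$ is unbounded, proper and connected. Every point has a neighbourhood within which doubling and (2) hold, with constants depending on the neighbourhood.

### Previously known results

Björn, Björn and Shanmugalingam [5, Theorem 1.1] proved that quasiminimizers of finite energy are constant under (Glob) and one of four extra conditions: volume growth of exponent at least $p$, annular quasiconvexity, $X$ a weighted line, or $X$ bounded. They obtained polynomial growth of the energy under annular quasiconvexity, or when the volume exponent exceeds $p$ [5, Corollaries 4.2 and 5.7].

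The best form of the theorem that I know is in their later paper [6, Section 9]: **(Glob) alone suffices**. The proof reduces to bounded functions and then uses the Harnack inequality of [13]. Under (Loc), they also showed that the finite-energy Liouville properties for $p$-harmonic functions and for quasiminimizers are equivalent, and characterized them by the absence of two well-separated $p$-hyperbolic sequences [6, Theorems 1.2 and 1.3]. For $p=2$ on manifolds, such a criterion is due to Grigor'yan [8]. Liouville theorems in $p$-parabolic spaces were recently extended in [4]. These later results give no growth rate.

Growth estimates for harmonic functions on manifolds follow from Caccioppoli and Poincaré inequalities; see, for example, Carron [7]. In complete spaces satisfying (Glob), a power rate for quasiminimizers can also be extracted from the Keith–Zhong theorem [12] and Gehring's lemma. I therefore do not claim the mere existence of a rate in that case as new. That argument, like the one in [6], needs doubling.

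### New results

Theorems 1–3 assume neither (Glob) nor (Loc). Fix $r_0>0$.

**Theorem 1 (Liouville theorem without doubling).** *Let $P:[r_0,\infty)\to(0,\infty)$ be nondecreasing. Suppose that*
$$
\inf_{c\in\mathbb R}\int_{B_r}|v-c|^p\,d\mu\le P(r)\int_Xg_v^p\,d\mu\qquad(v\in\mathcal N,\ r\ge r_0)\tag{3}
$$
*and*
$$
\int_{r_0}^\infty\Big(\frac r{P(r)}\Big)^{1/(p-1)}dr=\infty.\tag{4}
$$
*Then every quasiminimizer of finite energy is constant outside a set of capacity zero.*

Under (Glob), (3) holds with $P(r)=Cr^p$, by the Sobolev–Poincaré inequality [9, Theorem 5.1]. So Theorem 1 contains the Liouville theorems under (Glob) in [5] and [6]. It also allows $P(r)=Cr^p(\log r)^{p-1}$.

**Theorem 2 (Energy growth).** *Let $\lambda\ge1$, and let $K,Q:[r_0,\infty)\to[1,\infty)$ be nondecreasing. Suppose that*
$$
\inf_{c\in\mathbb R}\int_{B_r}|v-c|^p\,d\mu\le K(r)\,r^pE_v(\lambda r)\qquad(v\in\mathcal N,\ r\ge r_0).\tag{5}
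$$
*If $u\in\mathcal N$ and $E_u(t)\le Q(t)m_u(t)$ for $t\ge r_0$, then for $r_0\le r\le R$,*
$$
E_u(R)\ge c_pE_u(r)\exp\Big(\frac{c_p}{\log 2\lambda}\int_r^R\frac{dt}{t\,Q(t)K(t)^{1/(p-1)}}\Big).
$$

For constant $K$, and in particular under (Glob), the energy of a nonconstant $Q$-quasiminimizer thus grows at least like $R^{c/Q}$, with $c$ independent of $Q$. The Liouville theorem then survives even for $Q(t)=C\log t$.

The next theorem gives an exact exponent. For $Q>1$, let $\beta\in(0,1)$ and $\alpha\in(1/p',1)$ be determined by
$$
\alpha=\frac{p-1+\beta}{p},\qquad \alpha^p=Q\beta.\tag{6}
$$
There is exactly one solution, since $\alpha^p/\beta$ decreases strictly from $\infty$ to $1$ as $\beta$ runs through $(0,1)$. Clearly $(p')^{-p}<Q\beta<1$. For $p=2$ we have $\beta=(\sqrt Q-\sqrt{Q-1})^2$.

**Theorem 3 (Sharp transfer from minimizers to quasiminimizers).** *Assume that the infimum $m_f(R)$ is attained for all $f\in\mathcal N$ and $R\ge r_0$, as it is under (Loc). Let $\Phi:[r_0,\infty)\to(0,\infty)$ be continuous and nondecreasing. Suppose that*
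$$
\frac{E_h(r)}{\Phi(r)}\le\frac{E_h(R)}{\Phi(R)}\quad\text{whenever }h\in\mathcal N,\ r_0\le r\le R\text{ and }E_h(R)=m_h(R).
$$
*Then for every $Q>1$ and every $Q$-quasiminimizer $u$, the function*
$$
r\longmapsto\frac{E_u(r)-\alpha^{p-1}m_u(r)}{\Phi(r)^\beta}
$$
*is nondecreasing on $[r_0,\infty)$. In particular,*
$$
E_u(R)\ge(1-\alpha^{p-1})\Big(\frac{\Phi(R)}{\Phi(r)}\Big)^\beta E_u(r)\qquad(r_0\le r\le R).
$$

For $0<r<R$, a *cutoff for $(r,R)$* is a function $\eta\in\mathcal N$ with $0\le\eta\le1$, $\eta=1$ on $B_r$, and $\eta=0$ outside $B_R$. We call $(r,R)$ a *$K$-Poincaré pair* if some such cutoff satisfies
$$
\inf_{c\in\mathbb R}\int_X|v-c|^pg_\eta^p\,d\mu\le K\,E_v(R)\qquad(v\in\mathcal N).\tag{7}
$$

**Theorem 4 (Necessity and self-improvement).** *Under (Loc), the following are equivalent.*

(a) *Every $p$-harmonic function of finite energy on $X$ is constant.*

(b) *For every $r>0$ and all sufficiently large $R$, the pair $(r,R)$ is a $(5p)^p$-Poincaré pair.*

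(c) *There are $r_j\nearrow\infty$ and $K_j\ge1$ such that each $(r_j,r_{j+1})$ is a $K_j$-Poincaré pair and $\sum_jK_j^{-1/(p-1)}=\infty$.*

(d) *There is an unbounded nondecreasing $\Phi:(0,\infty)\to[1,\infty)$ such that, for every $Q\geq 1$ and every $Q$-quasiminimizer $u$,*
$$
E_u(R)\ge c_p\Big(\frac{\Phi(R)}{\Phi(r)}\Big)^{1/Q}E_u(r)\qquad(0<r\le R).
$$

*The implication* (c)$\Rightarrow$(d) *holds without (Loc).*

Thus the qualitative Liouville property in [6] always improves to a growth estimate, with one function $\Phi$ for all $Q$.

**Theorem 5 (Sharpness).**

(i) *Let $P$ be positive and nondecreasing, and suppose that (4) fails. Then some weighted line satisfies (3) with a constant multiple of $P$ and carries a nonconstant $p$-harmonic function of finite energy.*

(ii) *Some weighted line satisfies the hypotheses of Theorem 3 with $\Phi(r)=r$ and carries, for every $Q>1$, a $Q$-quasiminimizer with $E_u(r)\sim Q(2r)^\beta$ as $r\to\infty$.*

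(iii) *For all constants $K\ge2$ and $Q>2^p$, some weighted line satisfies (Glob) and (5) with $\lambda=1$, and carries a $Q$-quasiminimizer with $E_u(r)=Cr^\kappa$, where $C>0$ and $0<\kappa\le C_p/(QK^{1/(p-1)})$.*

(iv) *If $Q(\cdot)\ge 1$ is nondecreasing and $\int_{r_0}^\infty dt/(tQ(t))<\infty$, then the unweighted line carries a nonconstant $u$ of finite energy with $E_u(r)\le CQ(r)m_u(r)$ for $r\ge r_0$.*

(v) *There is a space satisfying (Loc) that carries a nonconstant bounded $p$-harmonic function of finite energy, although for every $1\le q<p$ and all balls $B$,*
$$
\Big(\frac1{\mu(B)}\int_B|v-v_B|^q\,d\mu\Big)^{1/q}\le C_qr_B\Big(\frac1{\mu(B)}\int_Bg_v^p\,d\mu\Big)^{1/p}.\tag{8}
$$

By (v), once doubling is dropped, the exponent $p$ on the left of the Poincaré inequality cannot be lowered.

**Sources of ideas.** Comparison with the harmonic replacement goes back to Morrey and Campanato. Lemma 8 is an upper-gradient version of the Caccioppoli estimate used in the Liouville theorems of Karp [11] and Sturm [15], and (4) has the form of the classical volume test for parabolicity. Relation (6) is known from one-dimensional quasiminimizers [2, 14]. Step 3 of Section 4 is a version of the Hardy inequality associated with a positive supersolution. The main new ingredient is Lemma 7.

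## 2. The monotonicity formula

We use three standard facts, valid in every metric measure space [1, Chapter 2], [10, Section 6.3]. Let $v,w,\eta\in\mathcal N$, with $\eta$ bounded.

- **Sublinearity.** $g_{av+bw+c}\le|a|g_v+|b|g_w$ a.e., for constants $a,b,c$.
- **Locality.** $g_v=g_w$ a.e. on $\{v=w\}$.
- **Product rule.** $|\eta|g_v+|v|g_\eta$ is a $p$-weak upper gradient of $\eta v$.

The infimum $m_u(R)$ need not be attained, but the gradients of a minimizing sequence always converge.

**Lemma 6.** *Let $u\in\mathcal N$ and $R>0$. There is $G=G_{u,R}\in L^p(B_R)$ such that $g_{v_k}\to G$ in $L^p(B_R)$ for every minimizing sequence $v_k\in\mathcal C_u(R)$. Moreover,*
$$
m_u(R)=\int_{B_R}G^p\,d\mu\le\int_{B_R}G^{p-1}g_v\,d\mu\qquad(v\in\mathcal C_u(R)).\tag{9}
$$

*Proof.* The class $\mathcal C_u(R)$ is convex. By sublinearity,
$$
\big\|\tfrac12(g_{v_k}+g_{v_l})\big\|_{L^p(B_R)}^p\ge m_u(R).
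$$
Uniform convexity of $L^p$ shows that $(g_{v_k})$ is Cauchy. Interlacing two minimizing sequences shows that the limit $G$ does not depend on the sequence.

For $v\in\mathcal C_u(R)$ and $0\le t\le1$, use the competitors $(1-t)v_k+tv$ and let $k\to\infty$. This gives
$$
m_u(R)\le\int_{B_R}\big((1-t)G+tg_v\big)^p\,d\mu,
$$
with equality at $t=0$. The right derivative at $t=0$ is therefore nonnegative, which is (9). ∎

For $0<r\le R$ define
$$
J_u(r,R)=\int_{B_R\setminus B_r}G_{u,R}^p\,d\mu .
$$

**Lemma 7 (Monotonicity formula).** *Let $u\in\mathcal N$ be arbitrary, let $0<a<1$, and put $F_a=E_u-a^{p-1}m_u$. Then for $0<r\le R$,*
$$
F_a(R)-F_a(r)\ge(p-1)(1-a)a^{p-1}J_u(r,R).
$$

*Proof.* Write $G=G_{u,R}$ and $J=J_u(r,R)$. Let $v\in\mathcal C_u(r)\subset\mathcal C_u(R)$. By locality, $g_v=g_u$ a.e. outside $B_r$. Young's inequality gives
$$
pG^{p-1}g_v\le(p-1)tG^p+t^{1-p}g_v^p\qquad(t>0).
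$$
Use this in (9), with $t=1$ on $B_r$ and $t=a$ on $B_R\setminus B_r$. We get
$$
p\,m_u(R)\le(p-1)\big(m_u(R)-J\big)+E_v(r)+(p-1)aJ+a^{1-p}\big(E_u(R)-E_u(r)\big).
$$
Taking the infimum over $v$ yields
$$
m_u(R)-m_u(r)+(p-1)(1-a)J\le a^{1-p}\big(E_u(R)-E_u(r)\big).
$$
Multiply by $a^{p-1}$ and rearrange. ∎

Except in the proof of Theorem 3, we take $a=1/p'$ and write $F=F_{1/p'}$. Set $\gamma=(p')^{-p}$ and $\sigma=1-(p')^{1-p}$; both lie in $(0,1)$. Since $0\le m_u\le E_u$, we have
$$
\sigma E_u\le F\le E_u,\qquad F(R)-F(r)\ge\gamma J_u(r,R).\tag{10}
$$
In particular, $F$ is nondecreasing.

**Lemma 8.** *Let $\eta$ be a cutoff for $(r,R)$, and let $u\in\mathcal N$. Write $m=m_u(R)$ and $J=J_u(r,R)$.*

(a) *If (7) holds, then $J\ge m/(p'+K^{1/(p-1)})$.*

(b) *If (7) holds with $E_v(\infty)$ in place of $E_v(R)$, and $E_u(\infty)<\infty$, then*
$$
m-J\le J^{1/p'}\big(KE_u(\infty)\big)^{1/p}.
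$$

*Proof.* Let $S=R$ in (a) and $S=\infty$ in (b). Take a minimizing sequence $v_k\in\mathcal C_u(R)$ and constants $c_k$ with
$$
\int_X|v_k-c_k|^pg_\eta^p\,d\mu\le KE_{v_k}(S)+1/k<\infty.
$$
Then $w_k=c_k+(1-\eta)(v_k-c_k)$ belongs to $\mathcal C_u(R)$. We have $g_{w_k}=0$ a.e. on $B_r$, and $g_{w_k}\le g_{v_k}+|v_k-c_k|g_\eta$ a.e. elsewhere. By (9) and Hölder's inequality,
$$
m\le\int_{B_R\setminus B_r}G^{p-1}g_{v_k}\,d\mu+J^{1/p'}\big(KE_{v_k}(S)+1/k\big)^{1/p}.
$$
The integral tends to $J$.

In case (b), $E_{v_k}(\infty)\to m+\int_{X\setminus B_R}g_u^p\,d\mu\le E_u(\infty)$, which proves the claim.

In case (a), we get $m-J\le J^{1/p'}(Km)^{1/p}$. We may assume $m>0$. For $\delta=J/m\in[0,1]$, Bernoulli's inequality then gives
$$
1-p'\delta\le(1-\delta)^{p'}\le K^{1/(p-1)}\delta,
$$
as required. ∎

Suppose that $(r,R)$ is a $K$-Poincaré pair and that $E_u(R)\le Qm_u(R)$. Then $m_u(R)\ge F(R)/Q$. Combining (10), Lemma 8(a) and $1-x\le e^{-x}$, we obtain
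$$
F(r)\le\exp\Big(-\frac{\gamma}{Q\,(p'+K^{1/(p-1)})}\Big)F(R).\tag{11}
$$

## 3. Proofs of Theorems 1–3

We use the cutoffs $\eta_s=\min\{1,(2-d(o,\cdot)/s)_+\}$, for which $g_{\eta_s}\le s^{-1}\chi_{B_{2s}}$ a.e.

**Proof of Theorem 1.** Let $r_j=2^jr_0$ and $K_j=P(r_{j+1})/r_j^p$. By (3), Lemma 8(b) applies to $(r_j,r_{j+1})$ with cutoff $\eta_{r_j}$ and constant $K_j$. Since $P$ is nondecreasing,
$$
\int_{r_{j+1}}^{r_{j+2}}\Big(\frac t{P(t)}\Big)^{1/(p-1)}dt\le4^{p'}K_j^{-1/(p-1)}.
$$
Hence $\sum_jK_j^{-1/(p-1)}=\infty$.

Suppose that $u$ satisfies (1) and that $\mathcal E=E_u(\infty)\in(0,\infty)$. Put $J_j=J_u(r_j,r_{j+1})$. By (10), $\gamma\sum_jJ_j\le\mathcal E$. In particular $J_j\to0$. For large $j$, (1) and Lemma 8(b) therefore give
$$
\frac{\mathcal E}{2Q}\le m_u(r_{j+1})-J_j\le J_j^{1/p'}(K_j\mathcal E)^{1/p}.
$$
Thus $J_j\ge(2Q)^{-p'}\mathcal E\,K_j^{-1/(p-1)}$ for large $j$, contradicting $\sum_jJ_j<\infty$.

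So a quasiminimizer of finite energy has zero energy. By (3) it is constant a.e. Newtonian functions that agree a.e. agree outside a set of capacity zero [1, Chapter 1]. ∎

**Proof of Theorem 2.** Put $\Lambda=2\lambda$ and $\omega(t)=Q(t)^{-1}K(t)^{-1/(p-1)}$. The function $\omega$ is nonincreasing and at most $1$.

For $s\ge r_0$, the cutoff $\eta_s$ and (5) show that $(s,\Lambda s)$ is a $2^pK(\Lambda s)$-Poincaré pair. Since $p'\le2^{p'}$, (11) gives
$$
F(s)\le e^{-b\,\omega(\Lambda s)}F(\Lambda s),\qquad b=2^{-p'-1}\gamma.
$$
Choose $n\ge0$ with $\Lambda^nr\le R<\Lambda^{n+1}r$. Iterating and using (10),
$$
E_u(R)\ge F(\Lambda^nr)\ge\sigma E_u(r)\exp\Big(b\sum_{j=1}^n\omega(\Lambda^jr)\Big).
$$
Finally,
$$
\frac1{\log\Lambda}\int_r^R\omega(t)\frac{dt}t\le\sum_{j=0}^n\omega(\Lambda^jr)\le1+\sum_{j=1}^n\omega(\Lambda^jr).
$$
The theorem follows with $c_p=\min\{b,\sigma/e\}$. ∎

**Proof of Theorem 3.** Let $r_0\le s\le t$, and let $h$ attain $m_u(t)$. Then $E_h(t)=m_h(t)$ and $G_{u,t}=g_h$. The hypothesis gives
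$$
J_u(s,t)\ge\Big(1-\frac{\Phi(s)}{\Phi(t)}\Big)m_u(t).
$$
By (6), $\alpha-\beta=(p-1)(1-\alpha)$, and hence
$$
(p-1)(1-\alpha)\alpha^{p-1}=\beta(Q-\alpha^{p-1}).
$$
By (1), $F_\alpha(t)\le(Q-\alpha^{p-1})m_u(t)$. Lemma 7 with $a=\alpha$ now yields
$$
F_\alpha(s)\le\Big[1-\beta\Big(1-\frac{\Phi(s)}{\Phi(t)}\Big)\Big]F_\alpha(t).
$$

Given $r_0\le r\le R$, put $\rho=\Phi(r)/\Phi(R)$. By continuity there are $r=t_0\le\dots\le t_n=R$ with $\Phi(t_j)/\Phi(t_{j+1})=\rho^{1/n}$. Therefore
$$
F_\alpha(r)\le\big[1-\beta(1-\rho^{1/n})\big]^nF_\alpha(R).
$$
Letting $n\to\infty$ gives $F_\alpha(r)\le\rho^\beta F_\alpha(R)$, which is the asserted monotonicity. The last claim follows from $(1-\alpha^{p-1})E_u\le F_\alpha\le E_u$. ∎

## 4. Proof of Theorem 4

The implication (b)$\Rightarrow$(c) is immediate.

**(c)$\Rightarrow$(d).** Put $\delta_j=(p'+K_j^{1/(p-1)})^{-1}\le1$ and
$$
\Phi(t)=\exp\Big(\gamma\sum_{j:\,r_{j+1}\le t}\delta_j\Big).
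$$
By (c), $\Phi$ is unbounded. Among the indices with $r<r_{j+1}\le R$, all but at most one satisfy $r_j\ge r$. Apply (11) for those indices and use the monotonicity of $F$. This gives
$$
F(R)\ge e^{-1}\big(\Phi(R)/\Phi(r)\big)^{1/Q}F(r),
$$
and (d) follows from (10).

**(d)$\Rightarrow$(a).** If $u$ is $p$-harmonic with finite energy, letting $R\to\infty$ gives $g_u=0$ a.e. The local Poincaré inequality, continuity and connectedness show that $u$ is constant.

**(a)$\Rightarrow$(b).** We use the following standard results from [1, Chapters 6–9] and [13]. They hold under (Loc) by [3, Section 10]; see also [6, Section 3].

- The infimum $m_v(R)$ is attained by a function that is $p$-harmonic in $B_R$.
- Among the cutoffs for $(r,R)$ there is one of least energy. It solves the obstacle problem in $B_R$ with obstacle $\chi_{B_r}$ and zero boundary values.
- A family of $p$-harmonic functions with uniformly bounded energy on an open set is equicontinuous at each point of that set. This follows from the local Poincaré inequality and the local boundedness and Hölder estimates.
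- Locally uniform limits of $p$-harmonic functions are $p$-harmonic, and the energy is lower semicontinuous under such limits.

Fix $r>0$.

*Step 1: for all sufficiently large $R>2r$, every $h\in\mathcal N$ that is $p$-harmonic in $B_R$ satisfies*
$$
\int_{B_{2r}}|h-h(o)|^p\,d\mu\le r^pE_h(R).\tag{12}
$$

Otherwise, after normalization, there are $R_k\to\infty$ and functions $h_k$, $p$-harmonic in $B_{R_k}$, with
$$
h_k(o)=0,\qquad\int_{B_{2r}}|h_k|^p\,d\mu=r^p,\qquad E_{h_k}(R_k)\le1.
$$
At each point of $X$, a tail of this sequence is equicontinuous. The set of points where the sequence is bounded is therefore open and closed. It contains $o$, so it equals $X$.

By the Arzelà–Ascoli theorem, a subsequence converges locally uniformly to a $p$-harmonic function $h$ on $X$ with energy at most $1$. Since $X$ is proper, $\int_{B_{2r}}|h|^p\,d\mu=r^p$, while $h(o)=0$. This contradicts (a).

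Fix such an $R$, and write $\|\cdot\|$ for the norm of $L^p(B_R)$.

*Step 2: every $v\in\mathcal N$ can be written as $v=c+v_1+v_2$, where $c$ is constant, $v_1=0$ on $B_r$, $v_2=0$ outside $B_R$, and*
$$
\|g_{v_1}\|\le2\|g_v\|,\qquad\|g_{v_2}\|\le3\|g_v\|.
$$

Let $h\in\mathcal C_v(R)$ attain $m_v(R)$ and be $p$-harmonic in $B_R$. Put
$$
c=h(o),\qquad v_1=(1-\eta_r)(h-c),\qquad v_2=v-c-v_1.
$$
These functions vanish where required. The product rule and (12) give $\|g_{v_1}\|\le2\|g_h\|\le2\|g_v\|$. Sublinearity gives the bound for $v_2$.

*Step 3: let $\eta$ be a cutoff for $(r,R)$ of least energy. If $f\in\mathcal N$ vanishes on $B_r$, or vanishes outside $B_R$, then*
$$
\|fg_\eta\|\le p\|g_f\|.\tag{13}
$$

By taking absolute values, truncating, scaling and using monotone convergence, we may assume that $0\le f\le1$. In the two cases put, respectively,
$$
\zeta=(1-f^p)\eta,\qquad\zeta=1-(1-f^p)(1-\eta).
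$$
In either case $\zeta$ is a cutoff for $(r,R)$. The product and chain rules give
$$
g_\zeta\le(1-f^p)g_\eta+pf^{p-1}g_f.
$$
Where $f>0$, the right side is a convex combination of $g_\eta$ and $pg_f/f$, with weights $1-f^p$ and $f^p$. Hence
$$
g_\zeta^p\le(1-f^p)g_\eta^p+p^pg_f^p.
$$
This also holds where $f=0$. Integrate over $B_R$ and use $\|g_\eta\|\le\|g_\zeta\|$ to obtain (13).

Steps 2 and 3 give $\|(v-c)g_\eta\|\le5p\|g_v\|$. Since $g_\eta=0$ a.e. outside $B_R$, this proves (b). ∎

**Remark (vector-valued maps).** The three facts at the start of Section 2 also hold for $\mathbb R^N$-valued $v,w$ and scalar $\eta$ [10, Section 6.3]. Applying (3), (5) or (7) to each coordinate gives the same inequality for such maps, with the constant multiplied by $N^p$. Hence Theorems 1 and 2 and statement (d) of Theorem 4 extend, with the same proofs, to $\mathbb R^N$-valued quasiminimizers. The constants and $\Phi$ then depend on $N$.

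## 5. Examples and sharpness

### 5.1. Spaces where the bounded Liouville theorem fails

Let $X=\mathbb R^n$, $n\ge2$, with $o=0$ and $d\mu=w(|x|)\,dx$. Here $w$ is any positive, continuous, nondecreasing function on $[0,\infty)$. We check that (5) holds with $\lambda=1$ and constant $K$.

Let $\bar v(t)$ be the mean of $v$ over the sphere $\{|x|=t\}$. The Poincaré inequality on spheres gives
$$
\int_{B_r}|v-\bar v(|x|)|^p\,d\mu\le Cr^pE_v(r).
$$
Since $t^{n-1}w(t)$ is nondecreasing, for $t<r$ we also have
$$
|\bar v(t)-\bar v(r)|^p\,t^{n-1}w(t)\le r^{p-1}\int_t^r|\bar v'(s)|^ps^{n-1}w(s)\,ds\le Cr^{p-1}E_v(r).
$$
Integrating in $t$ and combining the two estimates gives (5). So Theorems 1 and 2 apply, however fast the volume grows.

For $n=p=2$ and $w(t)=e^t$, consider in polar coordinates $(t,\theta)$ the function
$$
u=f(t)\cos\theta,\qquad f(t)=1-\frac{1-e^{-t}}t.
$$
It is bounded, nonconstant and locally Lipschitz. It is harmonic for $\mu$, because $f''+(1+1/t)f'-f/t^2=0$. The bounded Liouville theorem, on which the proof in [6] rests, is therefore false in this space.

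### 5.2. Proof of Theorem 5(i)–(iv)

Let $X=\mathbb R$ and $o=0$. Given an increasing, locally absolutely continuous function $y$, put $d\mu=(y')^{1-p}dx$. All weights below are locally Muckenhoupt $A_p$ weights. Thus (Loc) holds, and functions in $\mathcal N$ are locally absolutely continuous with $g_v=|v'|$ [5, Theorem 6.1].

Hölder's inequality gives
$$
|v(t)-v(s)|^p\le\big(y(t)-y(s)\big)^{p-1}\int_s^t|v'|^p\,d\mu\qquad(s<t),\tag{14}
$$
with equality exactly when $v$ is an affine function of $y$ on $[s,t]$. If $u=f\circ y$, then $\int_s^t|u'|^p\,d\mu=\int_{y(s)}^{y(t)}|f'(z)|^p\,dz$. Apply (14) to $u+\varphi$ on each component of $\{\varphi\ne0\}$. It follows that $u$ is a $Q$-quasiminimizer if
$$
\int_a^b|f'(z)|^p\,dz\le Q\,\frac{|f(b)-f(a)|^p}{(b-a)^{p-1}}\tag{15}
$$
for all $a<b$ in the range of $y$.

With $\alpha,\beta$ as in (6), the function $f(z)=z^\alpha$ satisfies (15) on $[0,\infty)$. This is known [2], and we include the short proof. The left side of (15) equals $Q(b^\beta-a^\beta)$. With $s=a/b$, and since $\alpha=\beta/p+1/p'$, the inequality becomes
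$$
s^{\beta/p}s^{1/p'}+(1-s^\beta)^{1/p}(1-s)^{1/p'}\le1,
$$
which is Hölder's inequality.

The odd extension of $f$ satisfies (15) on $\mathbb R$ with constant $2^pQ$. Indeed, on $(-a,b)$ with $0<a\le b$, the left side is at most $2Qb^\beta$ and the quotient on the right is at least $2^{1-p}b^\beta$. The remaining cases follow by symmetry.

**(i)** Put $r_k=2^kr_0$ and $a_k=(r_k/P(r_k))^{1/(p-1)}$. Since $P$ is nondecreasing and the integral in (4) converges, $\sum_kr_ka_k<\infty$. Let
$$
y'=\sum_{k\ge0}a_k\chi_{[-r_{k+1},r_{k+1}]},\qquad\ell=\int_{\mathbb R}y'\,dx<\infty.
$$
For $r_k\le r<r_{k+1}$, the weight is at most $P(r_k)/r_k$ on $B_r$, so $\mu(B_r)\le4P(r)$. By (14),
$$
\int_{B_r}|v-v(0)|^p\,d\mu\le4\ell^{p-1}P(r)E_v(r).
$$
The function $y$ is nonconstant and $p$-harmonic, and its energy is $\ell$.

**(ii)** Take $y=x+\sqrt{1+x^2}>0$. Minimizers in $B_R$ are affine functions of $y$. Their energy on $B_r$, $r\le R$, is proportional to $y(r)-y(-r)=2r$, so we may take $\Phi(r)=r$. The function $u=y^\alpha$ is a $Q$-quasiminimizer, and
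$$
E_u(r)=Q\big(y(r)^\beta-y(-r)^\beta\big)\sim Q(2r)^\beta.
$$

**(iii)** Let $\varepsilon=(K/2)^{-1/(p-1)}\in(0,1]$ and $y=|x|^\varepsilon\operatorname{sgn}x$. The weight $\varepsilon^{1-p}|x|^{(p-1)(1-\varepsilon)}$ is a global $A_p$ weight, so (Glob) holds. By (14),
$$
\int_{B_r}|v-v(0)|^p\,d\mu\le\mu(B_r)\,r^{\varepsilon(p-1)}E_v(r)\le Kr^pE_v(r).
$$
Let $\alpha,\beta$ correspond in (6) to $Q_1=2^{-p}Q>1$. Then $u=|y|^\alpha\operatorname{sgn}y$ is a $Q$-quasiminimizer with $E_u(r)=2Q_1r^{\varepsilon\beta}$. Since $\beta<1/Q_1$, the exponent $\kappa=\varepsilon\beta$ satisfies the stated bound.

**(iv)** Take $y=x$. Let $u$ be odd, with $u'(x)=(tQ(t))^{-1/p}$ where $t=\max\{|x|,r_0\}$. Then $E_u(\infty)<\infty$. Since $u'$ is nonincreasing on $(0,\infty)$,
$$
m_u(r)=2r\big(u(r)/r\big)^p\ge2/Q(r)\qquad(r\ge r_0).
$$
Thus $E_u(r)\le\frac12E_u(\infty)\,Q(r)\,m_u(r)$. ∎

### 5.3. Proof of Theorem 5(v)

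*The space.* Fix an integer $M>2^{p-1}$ and put $D=1+\log_2M$. Let $T$ be the following rooted metric tree, with height $|x|=d(o,x)$. One edge of length $1$ leaves the root $o$, and at each height $2^k$, $k\ge0$, every branch splits into $M$ branches. Give $T$ the length measure.

The number $n(t)$ of points of $T$ at height $t$ is $1$ on $(0,1]$ and $M^{k+1}$ on $(2^k,2^{k+1}]$. Hence
$$
\int_0^\infty n(t)^{-1/(p-1)}dt<\infty,\qquad\mu(T\cap B_s)\le M(s+s^D).
$$
Attach at $o$ a half-line $H=[0,\infty)$ with measure $e^t\,dt$, and let $X=T\cup H$ with the path metric. This is a proper, locally finite metric tree with continuous density at least $1$, so (Loc) holds. Newtonian functions are absolutely continuous along arcs, and $g_v=|v'|$. We take derivatives in the direction away from $o$.

*The $p$-harmonic function.* Put
$$
u(x)=\int_0^{|x|}n(t)^{-1/(p-1)}dt\ \text{ on }T,\qquad u(x)=-\int_0^{|x|}e^{-t/(p-1)}dt\ \text{ on }H.
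$$
This function is bounded and nonconstant, and it has finite energy.

Let $\varphi\in\mathcal N$ have bounded support. Its mean $\bar\varphi(t)$ over the points of $T$ at height $t$ is absolutely continuous, and
$$
\int_X|u'|^{p-2}u'\varphi'\,d\mu=\int_0^\infty\bar\varphi'\,dt-\int_H\varphi'\,dt=-\varphi(o)+\varphi(o)=0.
$$
By convexity of $|\cdot|^p$, the function $u$ is $p$-harmonic.

*A volume estimate.* Let $B=B(x,r)$ and $s=(r-|x|)_+$. We claim that
$$
\mu(B\cap T)\le C(r+s^D).\tag{16}
$$
If $x\in H$, then $B\cap T\subset B_s$ and (16) is clear.

Let $x\in T$, and let $y\in B\cap T$ have height $t\ge2s$. Let $z$ be the last common point of the arcs $[o,x]$ and $[o,y]$. From $|x|+t-2|z|=d(x,y)<r$ we get
$$
t<2|z|+s\le2|z|+t/2,
$$
so $|z|>t/4$. Thus $y$ descends from the point of $[o,x]$ at height $t/4$. There are at most two branching heights in $[t/4,t)$, so $B\cap T$ has at most $M^2$ points of height $t$. The heights occurring in $B$ lie in an interval of length $2r$. Therefore $\mu(B\cap T)\le\mu(T\cap B_{2s})+2M^2r$, which proves (16).

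Now fix $1\le q<p$. We have $\mu(B)\ge r$, and also $\mu(B)\ge e^s-1$ because $B\supset B_s$. If $s\le1$, then $s^D\le r$. If $s>1$, then $r>1$ and $s^D\le C_q(e^s-1)^{1-q/p}$. In both cases (16) gives
$$
\mu(B\cap T)\le C_q\,r^{q/p}\mu(B)^{1-q/p}.\tag{17}
$$

*The Poincaré inequality.* We may assume that $I=\|g_v\|_{L^p(B)}<\infty$. The ball $B$ is a subtree of diameter at most $2r$, and the density is at least $1$. Hence
$$
\operatorname{osc}_Bv\le(2r)^{1/p'}I.
$$
If $B\cap H$ is empty, let $c=v(x)$. Otherwise $B\cap H$ is an interval with right endpoint $b$, and we let $c=v(b-)$. For $t\in B\cap H$,
$$
|v(t)-c|^pe^t\le(2r)^{p-1}\int_t^b|v'(\tau)|^pe^\tau\,d\tau\le(2r)^{p-1}I^p.
$$
Integrating in $t$ and applying Hölder's inequality gives
$$
\int_{B\cap H}|v-c|^q\,d\mu\le(2rI)^q\mu(B)^{1-q/p}.
$$
The oscillation bound and (17) give
$$
\int_{B\cap T}|v-c|^q\,d\mu\le(2r)^{q/p'}I^q\mu(B\cap T)\le C_q(rI)^q\mu(B)^{1-q/p}.
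$$
Add the two estimates. Replacing $c$ by $v_B$ costs at most a factor $2$ in the $L^q$ norm, and (8) follows. ∎
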